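# A short proof of the exact regions for Blest's rank correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rockel determined the exact regions of Blest's rank correlation $\nu$ with Spearman's $\rho$ and with the symmetrized coefficient $\eta$, and showed that each boundary point is attained by exactly one copula. His proof for $(\eta,\nu)$ verifies two families of piecewise cubic Kantorovich potentials on ten rectangles. We derive both theorems, including uniqueness, from one lemma, which is proved by completing a square. The same lemma determines the joint region of $\rho$, $\nu$ and the transposed coefficient.

## 1. The theorems, and what is new

For a bivariate copula $C$ with transpose $C^\top(u,v)=C(v,u)$, put

$$
\rho(C)=12\iint_{[0,1]^2} C\,du\,dv-3,\qquad
\nu(C)=24\iint_{[0,1]^2}(1-u)\,C\,du\,dv-2,
$$

$$
\nu^\top(C)=\nu(C^\top),\qquad \eta=\tfrac12(\nu+\nu^\top).
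$$

The coefficient $\nu$ is due to Blest [1], and $\eta$ to Genest and Plante [3]. Define

$$
\Phi(r)=\begin{cases}2r+1-\frac34(1+r)^{4/3},&-1\le r\le0,\\[2pt] 1-\frac34(1-r)^{4/3},&0\le r\le 1.\end{cases}
$$

Define $\Upsilon(e)=(1+e)-2^{-1/3}(1+e)^{4/3}$ for $-\frac34\le e\le1$. On $[-1,-\frac34]$, define $\Upsilon$ parametrically by

$$
e_b=-1+\frac{b^3(2b^2-9b+8)}{8(1-b)^2},\qquad
\Upsilon(e_b)=\frac{b^3(6b^2-15b+8)}{8(1-b)^2},\qquad 0\le b\le\tfrac12 .
$$

Our proof will also show that $\Upsilon$ is well defined. The main results of [5] are the following.

**Theorem 1** (Rockel [5, Theorem 1.1]). *The set of all pairs $(\rho(C),\nu(C))$ is*

$$\{(r,n)\in[-1,1]^2:\ 2r-\Phi(r)\le n\le\Phi(r)\}.$$

*For each $r\in[-1,1]$, exactly one copula has $\rho=r$ and $\nu=\Phi(r)$. Its survival copula is the only copula with $\rho=r$ and $\nu=2r-\Phi(r)$.*

**Theorem 2** (Rockel [5, Theorem 1.2]). *The set of all pairs $(\eta(C),\nu(C))$ is*

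$$\{(e,n):\ -1\le e\le1,\ |n-e|\le\Upsilon(e)\}.$$

*For each $e\in[-1,1]$, exactly one copula has $\eta=e$ and $\nu=e+\Upsilon(e)$. Its transpose is the only copula with $\eta=e$ and $\nu=e-\Upsilon(e)$.*

**Previous proofs.** The only proofs I know are those in [5]. There, Theorem 1 follows from a rearrangement inequality. Theorem 2 is the harder result and is treated by optimal transport. For each of the two regimes of $\Upsilon$, a pair of piecewise cubic potentials is constructed. The dual inequality is then checked by factorizations and monotonicity arguments, on four rectangles in one regime and six in the other. Uniqueness is read off from the contact sets. The sequel [6] determines the $(\rho,\eta)$-region with a further family of potentials.

**What is new.** The two theorems and their extremal copulas are Rockel's. The contribution here is a simpler proof, based on two observations.

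1. Up to symmetry, all the extremizers belong to one two-parameter family. Each member uniquely maximizes a linear combination of the *three* coefficients $\rho,\nu,\nu^\top$, for an elementary reason (Lemma 3).
2. Theorem 1 and one regime of Theorem 2 are special cases of this lemma. The other regime is a weighted average of the lemma and its mirror image, with weights chosen so that $\rho$ cancels.

The proof needs no potentials, no subdivision of the square and no separate treatment of endpoints. It occupies Sections 2–4 and assumes no result of [5] or [6]. Section 5 gives by-products, including the joint region of $(\rho,\nu,\nu^\top)$, which to my knowledge is new.

**Credit for tools.** Formulas (1) and (2) below are known [3, 5]. The comparison of two events of equal probability in Lemma 3 is the argument behind the bathtub principle [4, Theorem 1.14]. Optimizing one level set at a time, and then observing that the optimal sets are nested, is the idea of nestedness of Chiappori, McCann and Pass [2]. Level-by-level arguments also appear in the rearrangement lemma of [5] and, for other coefficients, in [6].

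## 2. Moments and symmetries

Let $(U,V)\sim C$, and put $X=1-U$ and $Z=1-V$. Since $C(u,v)=\mathbb E[\mathbf 1_{U\le u}\mathbf 1_{V\le v}]$, Fubini's theorem gives

$$
\rho=12\,\mathbb E[XZ]-3,\qquad \nu=12\,\mathbb E[X^2Z]-2,\qquad \nu^\top=12\,\mathbb E[XZ^2]-2. \tag{1}
$$

Expanding these products and using the uniform marginals shows how the coefficients change under four involutions of the set of copulas:

$$
\begin{array}{c|c|c}
\text{copula}&\text{law of}&\text{its triple }(\rho,\nu,\nu^\top)\\ \hline
C^\top&(V,U)&(\rho,\ \nu^\top,\ \nu)\\
C^\perp&(U,1-V)&(-\rho,\ -\nu,\ \nu^\top-2\rho)\\
\widehat C&(1-U,1-V)&(\rho,\ 2\rho-\nu,\ 2\rho-\nu^\top)\\
C^*&(1-V,1-U)&(\rho,\ 2\rho-\nu^\top,\ 2\rho-\nu)
\end{array} \tag{2}
$$

Here $\widehat C$ is the survival copula.

Every copula lies between $W(u,v)=\max(u+v-1,0)$ and $M(u,v)=\min(u,v)$. The coefficients $\rho,\nu,\nu^\top,\eta$ are affine and increasing in $C$, and they equal $-1$ at $W$ and $1$ at $M$. Hence they take values in $[-1,1]$.

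Finally, put $m_j(s)=\mathbb E[Z^j\mathbf 1_{U\le s}]$. Since $X=\int_0^1\mathbf 1_{U\le s}\,ds$ and $X^2=\int_0^12(1-s)\mathbf 1_{U\le s}\,ds$, formula (1) becomes

$$
\rho=12\int_0^1 m_1\,ds-3,\qquad
\nu=24\int_0^1(1-s)\,m_1\,ds-2,\qquad
\nu^\top=12\int_0^1m_2\,ds-2. \tag{3}
$$

## 3. One family and one lemma

Fix $b,\theta\in[0,1]$. For $s\in[0,1]$, consider the interval of length $s$

$$
J_s=[\ell_s,\ \ell_s+s],\qquad \ell_s=\theta\max(b-s,0).
$$

Because $0\le\theta\le1$, the left endpoint is nonincreasing in $s$ and the right endpoint is nondecreasing. So the intervals grow continuously from a point to $J_1=[0,1]$.

Put $\tau(z)=\min\{s:z\in J_s\}$. For uniform $Z$, the event $\{\tau(Z)\le s\}=\{Z\in J_s\}$ has probability $s$, so $\tau(Z)$ is uniform. Define

$$K_{b,\theta}=\text{the copula of }(\tau(Z),\,1-Z).$$

Explicitly, $\tau(z)$ equals $b-z/\theta$ on $(0,\theta b)$, equals $(z-\theta b)/(1-\theta)$ on $(\theta b,b)$, and equals $z$ on $(b,1)$; empty intervals are ignored. In particular, $K_{0,\theta}=W$ and $K_{1,1}=M$.

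For $K_{b,\theta}$ we have $m_j(s)=\int_{J_s}z^j\,dz$, that is,

$$m_1(s)=\tfrac12s^2+s\ell_s,\qquad m_2(s)=\tfrac13s^3+s^2\ell_s+s\ell_s^2 .$$

The integrals of $s\ell_s$, $s^2\ell_s$ and $s\ell_s^2$ over $[0,1]$ are $\theta b^3/6$, $\theta b^4/12$ and $\theta^2b^4/12$. By (3), the coefficients of $K_{b,\theta}$ are therefore

$$
\rho=2\theta b^3-1,\qquad \nu=2\theta b^3(2-b)-1,\qquad \nu^\top=\theta(1+\theta)b^4-1. \tag{4}
$$

**Lemma 3.** *For all $b,\theta\in[0,1]$, the copula $K_{b,\theta}$ is the unique maximizer, over all copulas, of*

$$
L_{b,\theta}=\bigl(\theta-\tfrac12\bigr)\,\nu-\nu^\top+\bigl(1-2\theta(1-b)\bigr)\,\rho .
$$

*Proof.* Put $c_s=s/2+\theta(b-s)$. If $s\le b$, then $c_s$ is the midpoint of $J_s$. If $s>b$, then $J_s=[0,s]$ and $c_s\le s/2$. In both cases $J_s$ consists of the points of $[0,1]$ within distance $d_s=\ell_s+s-c_s$ of $c_s$. Thus

$$
q_s(z)=(z-c_s)^2-d_s^2\quad\text{is }\le0\text{ on }J_s\ \text{ and }>0\text{ on }[0,1]\setminus J_s. \tag{5}
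$$

Let $C$ be any copula, with $(U,V)\sim C$ and $Z=1-V$. Note that

$$(2\theta-1)(1-s)+1-2\theta(1-b)=2c_s.$$

Using (3) and then completing the square, we get

$$
L_{b,\theta}(C)=\text{const}-12\int_0^1(m_2-2c_sm_1)\,ds
=\text{const}'-12\int_0^1\mathbb E\bigl[q_s(Z)\mathbf 1_{U\le s}\bigr]ds .
$$

The constants do not depend on $C$, because $\mathbb P(U\le s)=s$ for every copula.

The same formula holds for $K_{b,\theta}$, with $\tau(Z)$ in place of $U$. Subtracting gives

$$
L_{b,\theta}(K_{b,\theta})-L_{b,\theta}(C)
=12\int_0^1\mathbb E\Bigl[q_s(Z)\bigl(\mathbf 1_{U\le s}-\mathbf 1_{Z\in J_s}\bigr)\Bigr]ds .
$$

By (5), the two factors in the expectation are both $\le0$ when $Z\in J_s$, and both $\ge0$ otherwise. So the difference is nonnegative.

Suppose it is zero. For each $s$ we have $q_s(Z)\ne0$ almost surely. Hence, for almost every $s$, the two indicators agree almost surely, and

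$$
\mathbb E|U-\tau(Z)|=\int_0^1\mathbb E\bigl|\mathbf 1_{U\le s}-\mathbf 1_{\tau(Z)\le s}\bigr|\,ds=0 .
$$

Therefore $C=K_{b,\theta}$. ∎

## 4. Proofs of the theorems

### Proof of Theorem 1

Let $r\in[-1,0]$ and $b=(1+r)^{1/3}$, and take $\theta=\frac12$. Then $L_{b,1/2}=b\rho-\nu^\top$, and $\rho(K_{b,1/2})=r$ by (4). By Lemma 3 and transposition, $K_{b,1/2}^\top$ is the unique minimizer of $\nu$ among copulas with $\rho=r$. By (4), the minimum is

$$\tfrac34b^4-1=2r-\Phi(r)=-\Phi(-r).$$

By (2), the involutions $C\mapsto\widehat C$ and $C\mapsto C^\perp$ send $(\rho,\nu)$ to $(\rho,2\rho-\nu)$ and $(-\rho,-\nu)$. So $\nu$ has maximum $\Phi(r)$ on $\{\rho=r\}$ and maximum $\Phi(-r)$ on $\{\rho=-r\}$, each attained by exactly one copula. This settles the upper boundary on all of $[-1,1]$.

Taking survival copulas once more gives the whole lower boundary, with uniqueness. Mixtures of the upper and lower extremizers attain all intermediate values of $\nu$. ∎

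### Proof of Theorem 2

For $b\in[0,1]$, let $G_b=K_{b,\theta(b)}$, where

$$
\theta(b)=\frac1{2(1-b)}\ \text{ for } b\le\tfrac12,\qquad \theta(b)=1\ \text{ for } b\ge\tfrac12 .
$$

These are the copulas called $B_b$ and $A_b$, respectively, in [5].

**Step 1: $G_b$ is the unique maximizer of $\nu$ among copulas with $\eta=\eta(G_b)$.**

For $b\le\frac12$ and $\theta=\theta(b)$, the coefficient of $\rho$ in $L_{b,\theta}$ vanishes. So $L_{b,\theta}=(\theta+\frac12)\nu-2\eta$, and Lemma 3 gives the claim.

For $\theta=1$ and any $b\in[0,1]$, the map $\tau$ reverses $[0,b]$ and fixes $(b,1]$, so it is an involution. Hence $(\tau(Z),1-Z)$ has the same law as $(Z,1-\tau(Z))$, which says that $K_{b,1}^*=K_{b,1}$. By Lemma 3 and (2), $K_{b,1}$ is therefore the unique maximizer of each of the two functionals

$$
\begin{aligned}
L_{b,1}(C)&=\tfrac12\nu-\nu^\top+(2b-1)\rho,\\
L_{b,1}(C^*)&=\nu-\tfrac12\nu^\top-(2-2b)\rho,
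\end{aligned} \tag{6}
$$

where the right-hand sides are evaluated at $C$.

For $b\ge\frac12$, the weights $2-2b$ and $2b-1$ are nonnegative and sum to $1$. Averaging the two lines of (6) with these weights cancels $\rho$. So $G_b=K_{b,1}$ is the unique maximizer of

$$
b\,\nu-\bigl(\tfrac32-b\bigr)\nu^\top=\tfrac32\,\nu-(3-2b)\,\eta , \tag{7}
$$

and the claim follows.

**Step 2: the curve $b\mapsto(\eta(G_b),\nu(G_b))$ is the graph of $e\mapsto e+\Upsilon(e)$.**

The function $\theta(b)$ is positive, continuous and nondecreasing, and both $b^3(2-b)$ and $b^4$ increase strictly on $[0,1]$. By (4), $\eta(G_b)$ thus increases continuously and strictly from $-1$ to $1$. Formula (4) also gives

$$
1+\eta=2\theta b^3-\tfrac12\theta(1-\theta)b^4,\qquad
\nu-\eta=2\theta b^3-\tfrac12\theta(3+\theta)b^4 .
$$

For $b\ge\frac12$ we have $\theta=1$. Then $\eta=2b^3-1$ runs through $[-\frac34,1]$, and $\nu-\eta=2b^3-2b^4=\Upsilon(\eta)$.

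For $b\le\frac12$, substituting $\theta=1/(2(1-b))$ gives

$$
1+\eta=\frac{8(1-b)b^3-(1-2b)b^4}{8(1-b)^2},\qquad
\nu-\eta=\frac{8(1-b)b^3-(7-6b)b^4}{8(1-b)^2}.
$$

These are the expressions for $1+e_b$ and $\Upsilon(e_b)$. In particular, $b\mapsto e_b$ is a bijection from $[0,\frac12]$ onto $[-1,-\frac34]$. The two definitions of $\Upsilon(-\frac34)$ agree, since both come from $G_{1/2}$.

**Step 3: conclusion.**

By Steps 1 and 2, for each $e\in[-1,1]$ the maximum of $\nu$ on $\{\eta=e\}$ is $e+\Upsilon(e)$, and exactly one copula $G_b$ attains it. Transposition is an involution that sends $(\eta,\nu)$ to $(\eta,2\eta-\nu)$. So the minimum is $e-\Upsilon(e)$, attained only by $G_b^\top$. Mixtures of $G_b$ and $G_b^\top$ attain all values in between. ∎

The proof also explains the change of regime at $\eta=-\frac34$. Removing $\rho$ from $L_{b,\theta}$ directly requires $\theta=1/(2(1-b))$, and for this choice the intervals $J_s$ are nested exactly when $b\le\frac12$.

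## 5. By-products

Nothing in this section is needed for Theorems 1 and 2.

**The sharp constants of [5].** Lemma 3 with $(b,\theta)=(1,\frac12)$ reads $\rho-\nu^\top\le\frac14$. Formula (7) with $b=\frac34$, evaluated by (4), gives $\nu-\nu^\top\le\frac{27}{64}$. By (2), it follows that

$$|\nu-\rho|\le\tfrac14,\qquad|\nu-\nu^\top|\le\tfrac{27}{64},$$

with exactly one extremal copula for each sign. Neither bound requires the full region.

**The $(\rho,\eta)$-region of [6, Theorem 1.1].** Adding the two lines of (6) shows that $K_{b,1}$ uniquely maximizes $\frac32(\nu-\nu^\top)+(4b-3)\rho$, for every $b\in[0,1]$. So $\rho=2b^3-1$ implies $\nu-\nu^\top\le4b^3(1-b)$, with equality only at $K_{b,1}$.

By (2), $\rho(C^\perp)=-\rho(C)$ and $(\rho-\eta)(C^\perp)=\frac12(\nu-\nu^\top)(C)$. Also, $C\mapsto\widehat C$ preserves $\rho$ and negates $\rho-\eta$. Taking mixtures, we conclude that the exact range of $\eta$ at $\rho=1-2b^3$ is

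$$|\eta-\rho|\le2b^3(1-b),$$

and that each endpoint is attained by exactly one copula.

**The joint region.** The maps $C\mapsto C^\top$ and $C\mapsto C^\perp$ generate the eight symmetries of the square. By (2), these act linearly on the triple $(\rho,\nu,\nu^\top)$. Let $\Omega\subset\mathbb R^3$ be the set of all such triples.

**Theorem 4.** *Every nonzero linear combination of $\rho,\nu,\nu^\top$ has exactly one maximizing copula, which is the image of some $K_{b,\theta}$ under a symmetry of the square. The set $\Omega$ is compact and convex. Its boundary is the union of the eight images of the surface (4), with $(b,\theta)\in[0,1]^2$, and each boundary point is attained by exactly one copula.*

*Proof.* Since $W\le C\le M$ and copulas are continuous, $M$ is the unique maximizer of $\rho$ and $W$ is the unique maximizer of $-\rho$.

Put $\alpha=\nu-\rho$ and $\beta=\nu^\top-\rho$. By (2), the two generating symmetries send $(\rho,\alpha,\beta)$ to $(\rho,\beta,\alpha)$ and $(-\rho,-\alpha,\beta)$. Up to a symmetry and a positive factor, every combination that is not a multiple of $\rho$ therefore has the form

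$$F_{k,\gamma}=k\alpha-\beta+\gamma\rho,\qquad 0\le k\le1,\quad\gamma\in\mathbb R .$$

Suppose first that $|k|\le\frac12$, allowing negative $k$ as well, and put $\theta=k+\frac12$. Then

$$L_{b,\theta}=k\alpha-\beta+\bigl(2\theta b-\theta-\tfrac12\bigr)\rho .$$

As $b$ runs through $[0,1]$, Lemma 3 covers all $\gamma\in[-1-k,\,k]$. At $\gamma=-1-k$ the maximizer is $W$. Since $W$ also maximizes $-\rho$, it remains the unique maximizer for all smaller $\gamma$. This covers $\gamma\le k$. The identity $F_{k,\gamma}(C^\perp)=F_{-k,-\gamma}(C)$ then covers $\gamma\ge k$.

Now let $\frac12\le k\le1$. The two functionals in (6) are

$$\tfrac12\alpha-\beta+\bigl(2b-\tfrac32\bigr)\rho\qquad\text{and}\qquad\alpha-\tfrac12\beta+\bigl(2b-\tfrac32\bigr)\rho .$$

Combine them with the nonnegative weights $(4-2k)/3$ and $(4k-2)/3$. This shows that $K_{b,1}$ uniquely maximizes $F_{k,\gamma}$ for $\gamma=(1+k)(4b-3)/3$. At $b=0$ the maximizer is $W$, and it remains so for smaller $\gamma$. At $b=1$ it is $M$, and it remains so for larger $\gamma$. This proves the first assertion.

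The set of copulas is convex, and it is compact in the uniform norm by the Arzelà–Ascoli theorem. The coefficients are affine and continuous, so $\Omega$ is compact and convex. By the supporting hyperplane theorem, a point of $\Omega$ lies on the boundary if and only if it maximizes a nonzero linear functional. The first assertion now shows that each boundary point is attained by exactly one copula and lies on an image of the surface (4). Conversely, Lemma 3 shows that every point of these images lies on the boundary. ∎
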